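\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}

\newcommand{\BB}{\mathbb B}
\newcommand{\CC}{\mathbb C}
\newcommand{\RR}{\mathbb R}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\eps}{\varepsilon}
\newcommand{\PU}{\operatorname{PU}}
\newcommand{\SL}{\operatorname{SL}}
\newcommand{\Sp}{\operatorname{Sp}}
\newcommand{\Ut}{\operatorname{U}}
\newcommand{\Ker}{\operatorname{Ker}}
\newcommand{\Par}{\operatorname{MPar}_\Gamma}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}

\title{Toroidal compactifications determined by their fundamental groups}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
For quotients of the complex ball of dimension at least two, we strengthen
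the Kasparian--Sankaran formula for the fundamental group of the toroidal
compactification and prove a converse to it. If the lattice is neat, of cusp
depth greater than $8\pi$, then the compactification is aspherical, and up to
complex conjugation it is the only compact aspherical K\"ahler manifold with
its fundamental group. Such lattices are determined by that group. An
orbifold form of the theorem holds for every non-uniform lattice, arithmetic
or not.
\end{abstract}

Compactifying a locally symmetric variety $D/\Gamma$ kills the loops around
the boundary. Kasparian and Sankaran~\cite{KS} describe what survives: the
fundamental group of a toroidal compactification $(D/\Gamma)'$ is an explicit
quotient of $\Gamma$. The lattice itself is rigid, but the kernel is large,
and their formula does not say how much of the geometry the quotient retains.

If $D$ is irreducible of rank at least two then it retains very little,
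because it is finite. The remaining domains are the complex balls. We show
that in dimension at least two, under an explicit condition on the cusps that
does not depend on the dimension, the quotient retains everything. It
determines the homotopy type of $(D/\Gamma)'$, its complex structure up to
conjugation, its boundary and the lattice $\Gamma$. Apart from two degenerate
cases, every homomorphism to it from a K\"ahler group comes from a
holomorphic or antiholomorphic map.

The precise statement is Theorem~\ref{thm:main}. Its consequences for smooth
compactifications are in Corollary~\ref{cor:neat}.

\section{Background}\label{sect:background}

Let $D=G/K$ be an irreducible Hermitian symmetric space of non-compact type
and let $\Gamma<G$ be a non-uniform lattice. We keep the notation
of~\cite{KS}. Thus $\Par$ is the set of $\Gamma$-rational maximal parabolic
subgroups. For $Q\in\Par$ the unipotent radical is $N_Q$, its centre is
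$U_Q$, and $\Upsilon_Q=\Gamma\cap U_Q$. The groups $\Upsilon_Q$ generate a
normal subgroup $\Upsilon$ of $\Gamma$. More generally, for an integer
$k\ge1$ we write $\Upsilon(k)$ for the subgroup generated by the $k$-th powers
of the elements of all the $\Upsilon_Q$.

Toroidal compactifications are due to~\cite{AMRT}, and to Mok~\cite{Mok} for
non-arithmetic lattices. Sankaran~\cite{Sankaran} proved that their
fundamental group is $\Gamma/\Upsilon$ when $\Gamma$ is neat and arithmetic,
and both hypotheses are removed in~\cite{KS}. Satake compactifications are
treated in~\cite{JMSS}. For ball quotients, Eyssidieux~\cite{Eyssidieux}
interprets $\Gamma/\Upsilon$ as an orbifold fundamental group. Hummel and
Schroeder~\cite{HS} showed that the compactification of a neat ball quotient
with sufficiently deep cusps has a Riemannian metric of non-positive
curvature, so that its higher homotopy groups vanish.

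The rigidity theorem of Mostow and Prasad~\cite{Prasad} concerns $\Gamma$ and
not its quotients. For \emph{compact} ball quotients, Siu~\cite{Siu} proved
that the homotopy type determines the complex structure, up to conjugation,
among K\"ahler manifolds. The work of Sampson~\cite{Sampson86} and of Carlson
and Toledo~\cite{CT} describes all homomorphisms from K\"ahler groups to the
corresponding lattices. We prove the analogues of these results for toroidal
compactifications.

Siu's theorem does not apply to them. Indeed, Di Cerbo~\cite{DiCerbo} showed
that the surfaces of Hummel and Schroeder have no K\"ahler metric of
non-positive sectional curvature. We use instead a family of non-K\"ahler
metrics, of the doubly warped kind introduced in~\cite{HS}. We choose them so
that their \emph{complex} sectional curvature is non-positive up to an error
tending to zero, while they shrink the boundary to points and converge to a
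K\"ahler metric on the interior. A limit of harmonic maps is then holomorphic
or antiholomorphic, unless it is degenerate, and we show that it extends
across the boundary.

Our hypothesis is $k\,d(\Gamma)>8\pi$, where $d(\Gamma)$ is the cusp depth.
It holds for every lattice if $k\ge26$. It holds with $k=1$ for a subgroup of
finite index in any given lattice, and for every lattice contained in a
principal congruence subgroup of level at least $26$ of a Picard modular
group. Some hypothesis is necessary, but we do not claim that $8\pi$ is the
best constant.

The paper is arranged as follows. In Section~\ref{sect:parabolics} we compute
the curvature of invariant metrics at a cusp and construct a model metric. In
Section~\ref{sect:toroidal} we use it to put metrics on the compactification
and its universal covering. Section~\ref{sect:pi1} contains the main theorem,
its corollary and some examples that limit its range.

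\section{Parabolic subgroups and cusp metrics}\label{sect:parabolics}

Until Subsection~\ref{subsect:examples}, $D=\BB^n$ with $n\ge2$, and $\Gamma$
is a non-uniform lattice in $G=\PU(n,1)$. The toroidal compactification
$(D/\Gamma)'$ is then unique.

\subsection{Siegel domains and depth}\label{subsect:depth}

For $Q\in\Par$ we realise $D$ as
\[
D=\{(w,v)\in\CC\times\CC^{n-1}\mid r=\Im w-|v|^2>0\},
\]
with $U_Q$ acting by real translations of $w$. The group
$\Gamma_Q=\Gamma\cap Q$ is a uniform lattice in $N_Q\rtimes\Ut(n-1)$, which
preserves $r$, $\partial r$ and $|dv|^2$. If $\Gamma$ is neat then
$\Gamma_Q\subset N_Q$. The invariant metric of holomorphic sectional
curvature $-4$ is
\[
g_D=r^{-1}|dv|^2+r^{-2}|\partial r|^2 .
\]

Let $w\mapsto w+T_Q$ generate $\Upsilon_Q$, with $T_Q>0$. The horoball
$B_Q(d)=\{r>T_Q/d\}$ does not depend on the coordinates. As in~\cite{BT}, the
\emph{depth} $d(\Gamma)$ is the supremum of those $d$ for which the $B_Q(d)$,
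$Q\in\Par$, are pairwise disjoint. There are finitely many conjugacy classes
in $\Par$, and the complement of these horoballs is compact modulo $\Gamma$:
see~\cite{GR}. The following is well known.

\begin{lemma}\label{lem:depth}
We always have $d(\Gamma)\ge1$. If $\Gamma'<\Gamma$ has finite index and
$[\Upsilon_Q:\Gamma'\cap U_Q]\ge N$ for all $Q$, then
$d(\Gamma')\ge N d(\Gamma)$.
\end{lemma}

\begin{proof}
Identify the complex geodesic through two cusps $Q$ and $Q'$ with the upper
half-plane, the cusps being $\infty$ and $0$. Generators of $\Upsilon_Q$ and
$\Upsilon_{Q'}$ act on it by $w\mapsto w+T$ and $w\mapsto w/(T'w+1)$, with
$T,T'>0$. They generate a discrete group, so $TT'\ge1$ by Shimizu's
lemma~\cite{Shimizu}. Hence $\{\Im w>T\}$ and $\{\Im(-1/w)>T'\}$ are disjoint.
Two horoballs that meet do so on the geodesic joining their centres, so
$B_Q(1)\cap B_{Q'}(1)=\emptyset$. The second statement is immediate.
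\end{proof}

By residual finiteness, every $\Gamma$ therefore has a neat subgroup of finite
index with depth at least $26$. If $L$ is a Hermitian lattice of signature
$(n,1)$ over an imaginary quadratic ring of integers, the principal congruence
subgroup of level $N\ge3$ in $\Ut(L)$ is neat and has depth at least $N$.
Indeed, its elements that lie in some $U_Q$ have the form $1+N\nu$, with $\nu$
integral and $\nu^2=0$, and $1+N\nu=(1+\nu)^N$.

\subsection{Curvature}\label{subsect:curvature}

If $\mathcal R$ is the curvature operator of a Riemannian metric and $\xi$ is
a complex bivector, we put $\cQ(\xi)=-\langle\mathcal R\xi,\xi\rangle$, where
the inner product is extended to a Hermitian one. The sectional curvature is
non-positive if $\cQ\ge0$ on real decomposable bivectors. We shall need the
same inequality on complex decomposable bivectors.

For positive functions $h$ and $f$ of $r$, consider the $\Gamma_Q$-invariant
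metric
\begin{equation}\label{eq:metric}
g=h^2|dv|^2+f^2|\partial r|^2=dt^2+f^2\theta^2+h^2|dv|^2 .
\end{equation}
Here $dt=-\frac12f\,dr$ and $\partial r=\frac12dr-i\theta$, so $d\theta$ is
twice the standard K\"ahler form of $\CC^{n-1}$. A prime on $f$, $h$ or any
function of $t$ denotes $d/dt$. The metric is K\"ahler if $f=hh'$, or
equivalently if $f^2=-d(h^2)/dr$. Put
\begin{gather*}
a=h'/h,\qquad b=f/h^2,\qquad \phi=f'/f,\\
P=f''/f,\qquad A=h''/h,\qquad B=a\phi-b^2,\qquad m=b(\phi-a).
\end{gather*}

Take the coframe $e^0=dt$, $e^1=f\theta$, $e^i=h\,dx^i$, where the $x^i$ for
$2\le i<2n$ are the real coordinates of $v$. Let $H$ be the span of the dual
vectors $e_i$ for $i\ge2$, and let $J$ be the complex structure. Write
$J_{ij}=\langle Je_i,e_j\rangle$, $\check e^i=\sum_jJ_{ij}e^j$ and
$\omega_H=\frac12\sum J_{ij}e^i\wedge e^j$. Then
$de^1=\phi\,e^0\wedge e^1+2b\,\omega_H$ and $de^i=a\,e^0\wedge e^i$, so the
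connection forms are
\[
\omega^1_0=\phi e^1,\qquad \omega^i_0=ae^i,\qquad
\omega^1_i=b\check e^i,\qquad \omega^i_j=-bJ_{ij}e^1 .
\]
Using $b'+ab=m$ and $b'+\phi b=2m$, we find the curvature forms
$\Theta=d\omega+\omega\wedge\omega$:
\begin{align*}
-\Theta^0_1&=P\,e^0\wedge e^1+2m\,\omega_H,\\
-\Theta^0_i&=A\,e^0\wedge e^i+m\,e^1\wedge\check e^i,\\
-\Theta^1_i&=B\,e^1\wedge e^i-m\,e^0\wedge\check e^i,\\
-\Theta^i_j&=a^2e^i\wedge e^j+b^2\check e^i\wedge\check e^j
 +2J_{ij}(m\,e^0\wedge e^1+b^2\omega_H).
\end{align*}
Write $\xi=x\,e_0\wedge e_1+e_0\wedge p_0+e_1\wedge p_1+\zeta$, with
$p_0,p_1\in H_\CC$ and $\zeta\in\bigwedge^2H_\CC$, and put
$\beta=\omega_H(\zeta)$. We obtain
\begin{align}\label{eq:Q}
\cQ(\xi)={}&P|x|^2+4m\Re(x\bar\beta)+2b^2|\beta|^2\\
&+A|p_0|^2+B|p_1|^2+2m\Re\langle Jp_0,p_1\rangle\notag\\
&+a^2|\zeta|^2+b^2\langle J\zeta,\zeta\rangle,\notag
\end{align}
where $J$ acts on bivectors by $X\wedge Y\mapsto JX\wedge JY$. For $g_D$ we
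have $h=e^t$ and $f=e^{2t}$. If $\omega_D$ is its K\"ahler form then
\eqref{eq:Q} reduces to the familiar formula
\begin{equation}\label{eq:QD}
\cQ(\xi)=2|\xi^{1,1}|^2+2|\omega_D(\xi)|^2 .
\end{equation}

\begin{lemma}\label{lem:criterion}
Suppose that $a\ge b$ and $A,B,P\ge0$, and that one of the following holds:
\begin{itemize}
\item[\rm(I)] $AB\ge9m^2$;
\item[\rm(II)] $AB\ge m^2$ and $Pb^2\ge2m^2$.
\end{itemize}
Then $\cQ(\xi)\ge0$ for every complex decomposable bivector $\xi$.
\end{lemma}

\begin{proof}
The third line of \eqref{eq:Q} is non-negative because $a\ge b$. In case~(II)
so are the first two. In case~(I) we use $\xi\wedge\xi=0$, which gives
$x\zeta=p_0\wedge p_1$. Hence $|x\beta|=|\omega_H(p_0,p_1)|\le|p_0||p_1|$, and
\[
\cQ(\xi)\ge A|p_0|^2+B|p_1|^2-6|m||p_0||p_1|\ge0.\qedhere
\]
\end{proof}

\subsection{A model metric}\label{subsect:model}

From now on we write $y=f/h$ and $z=h'$, and a dot denotes differentiation
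with respect to $\log h$. If $y$ and $z$ are both equal to a constant $R$ then
\eqref{eq:metric} is a K\"ahler cone. The next lemma gives a metric that is
asymptotic to this cone but does not collapse the $v$-directions at $t=0$. It
is the source of the constant $8\pi$.

\begin{lemma}\label{lem:model}
For every $R>\sqrt2$ there are smooth functions $h$ and $f$ of
$t\in[0,\infty)$ with the following properties.
\begin{itemize}
\item[\rm(i)] Near $t=0$ we have $f=t$, and $h$ is an analytic function of
$t^2$ with $h(0)=1$.
\item[\rm(ii)] For $t>0$ we have $z>y>0$ (so $a>b$), $A,B,P\ge0$ and
$AB\ge9m^2$. For large $t$ we also have $Pb^2\ge2m^2$.
\item[\rm(iii)] As $t\to\infty$ we have $h\to\infty$ and $y,z\to R$, and all
derivatives of $y$ and $z$ with respect to $\log h$ tend to $0$.
\end{itemize}
\end{lemma}

\begin{proof}
We shall prescribe $z$ and $F=f'$ as functions of $y\in[0,R]$. Given these, we
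put $E=F-yz$ and solve
\begin{equation}\label{eq:ode}
y'=E(y)/h,\qquad h'=z(y),\qquad y(0)=0,\quad h(0)=1.
\end{equation}
Then $f=yh$ does satisfy $f'=F$. With a subscript denoting $d/dy$, we get
\begin{equation}\label{eq:iny}
h^2A=z_yE,\quad h^2B=\frac{zF-y^3}{y},\quad h^2m=E,\quad h^2P=\frac{F_yE}{y},
\end{equation}
and therefore
\begin{equation}\label{eq:S}
\frac{AB}{m^2}=z_y\,\frac{zF-y^3}{yE}
=z_y\Big(\frac zy+\frac{z^2-y^2}{E}\Big).
\end{equation}

For $0<\lambda<2$ let $y_*$ be the least positive zero of
$1-3y^2+\lambda y^4$. Then $y_*^2<\frac12$, and $y_*^2\to\frac12$ as
$\lambda\to2$. Fix $\lambda$ so that $1/y_*<R$, and put
\[
z=3y-\lambda y^3\qquad\text{for }0\le y\le y_* .
\]
On this interval $z_y>0$ and $z\ge2y$, and $z(y_*)=1/y_*<R$. We may therefore
extend $z$ smoothly to $[0,R]$ so that $z_y>0$, $z>y$ on $(0,R)$, $z(R)=R$ and
$z_y(R)<1$.

For small $e>0$ put $F_1=yz+e(R-y)$ and $F=1+\mu(F_1-1)$, where $\mu$ is a
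smooth convex function with $\mu(x)=\max(x,0)$ for $|x|\ge e$. Then $F=1$ on
$[0,y_*/2]$ and $F_y\ge0$ everywhere. Also $E\ge e(R-y)$, with equality near
$y=R$. So the quantities in \eqref{eq:iny} are non-negative.

Where $F_1\le1-e$ we have $F=1$ and $y<y_*$. The identity
\[
z_y(z-y^3)-9y(1-yz)=3(2-\lambda)\,y^3(4-\lambda y^2)
\]
shows that \eqref{eq:S} is at least $9$ there. Where $|F_1-1|<e$, the variable
$y$ is close to $y_*$ and $F-F_1\le2e$. Where $F_1\ge1+e$ we have $F=F_1$. In
both of these cases $y\ge y_*/2$ and $E\le Ce(R-y)$, with $C$ independent of
$e$. But $z_y(z^2-y^2)/(R-y)$ has a positive lower bound on $[y_*/2,R)$, so
\eqref{eq:S} is again at least $9$ if $e$ is small enough. Moreover
$Pb^2/m^2=yF_y/E\to\infty$ as $y\to R$.

Since $E>0$ on $[0,R)$ and $E(R)=0$, the solution of \eqref{eq:ode} exists for
all $t\ge0$, with $y<R$ and $h\to\infty$. The equation $\dot y=E/z$ then
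gives~(iii), and this also completes~(ii). Near $t=0$ we have $F=1$, and
\eqref{eq:ode} is analytic and invariant under $(t,y)\mapsto(-t,-y)$. This
gives~(i).
\end{proof}

\section{Toroidal compactifications}\label{sect:toroidal}

Fix an integer $k\ge1$ with $k\,d(\Gamma)>8\pi$. This allows us to choose
constants
\[
\sqrt2<R<c_1<c_2<c_3\qquad\text{with}\qquad 4\pi c_3^2<k\,d(\Gamma).
\]
At each cusp we scale the coordinates so that $kT_Q=4\pi$. The horoballs
$\{r>c_3^{-2}\}=B_Q(4\pi c_3^2/k)$ then have disjoint closures.

\subsection{Metrics on the partial compactification}\label{subsect:partial}

Put $q=e^{iw/2}$ and $s=e^{-r/2}=|q|e^{|v|^2/2}$. The quotient of the horoball
by the subgroup $\Upsilon_Q^k$ of $k$-th powers is the complement of $\{q=0\}$
in
\[
Z_Q=\{(q,v)\in\CC\times\CC^{n-1}\mid s<e^{-1/(2c_3^2)}\}.
\]
This is a contractible manifold. The group $\Pi_Q=\Gamma_Q/\Upsilon_Q^k$ acts
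on it properly discontinuously, and $Z_Q/\Pi_Q$ is a neighbourhood of a
boundary component of $(D/\Gamma)'$. Note that $\Pi_Q$ is virtually abelian,
since it has a finite normal subgroup with crystallographic quotient. We have
\begin{equation}\label{eq:smooth}
s^2|\partial r|^2=e^{|v|^2}\,|dq+q\,\bar v\cdot dv|^2 .
\end{equation}
So \eqref{eq:metric} extends smoothly to $Z_Q$ if $h$ and $f/s$ are smooth
positive functions of $s^2$, up to and including $s=0$.

\begin{proposition}\label{prop:metrics}
There are metrics $g_\eps$ of the form \eqref{eq:metric}, for all small
$\eps\ge0$, with $h=h_\eps$ decreasing in $r$, such that:
\begin{itemize}
\item[\rm(i)] $g_\eps=g_D$ where $r\le c_2^{-2}$;
\item[\rm(ii)] $g_0$ is K\"ahler, and $h_0\to0$ as $r\to\infty$;
\item[\rm(iii)] as $\eps\to0$, $g_\eps\to g_0$ smoothly on compact subsets of
$D$ and $h_\eps\to h_0$ uniformly, while $|dh_\eps|_{g_\eps}$ is uniformly
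bounded on the horoball;
\item[\rm(iv)] $g_\eps$ has non-positive sectional curvature, and
$\cQ(\xi)\ge-\delta_\eps|\xi|^2$ for complex decomposable $\xi$, where
$\delta_\eps\to0$ as $\eps\to0$;
\item[\rm(v)] for $\eps>0$ the metric $g_\eps$ extends smoothly to $Z_Q$, and
all the $g_\eps$ are bounded above by one smooth $\Pi_Q$-invariant metric on
$Z_Q$.
\end{itemize}
\end{proposition}

\begin{proof}
Let $\hat y$ and $\hat z$ be the functions $y$ and $z$ of
Lemma~\ref{lem:model}, regarded as functions of $h\ge1$. Choose a smooth
positive function $\kappa(h)$, equal to $1$ for small $h$ and to $h/R$ for
$h\ge c_1$, such that $\log\kappa$ is convex in $\log h$. Choose a cut-off
function $\chi(h)$ equal to $1$ for $h\le c_1$ and to $0$ for $h\ge c_2$. For
$h>\eps>0$ put
\[
y_\eps=\kappa\cdot\big(R+\chi\cdot(\hat y(h/\eps)-R)\big),\qquad
z_\eps=\kappa\cdot\big(R+\chi\cdot(\hat z(h/\eps)-R)\big),
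\]
and put $y_0=z_0=R\kappa$. Define $h_\eps(r)$ by
\[
r=\int_{h_\eps}^\infty\frac{2\,dh}{h\,y_\eps z_\eps}
\]
and let $f_\eps=h_\eps\,y_\eps(h_\eps)$. The resulting metric $g_\eps$ has
$y=y_\eps$ and $z=z_\eps$. Where $\kappa=1$ it is the model metric multiplied
by $\eps^2$, or the cone $h=Rt$, $f=R^2t$ if $\eps=0$. In either case
$dr=-2\,dt/f$ shows that $r\to\infty$ as $h\to\eps$, so $g_\eps$ is defined on
all of $D$.

For $h\ge c_2$ we have $y_\eps=z_\eps=h$, so $r=h^{-2}$ and (i) holds.
Part~(ii) holds because $y_0=z_0$. By Lemma~\ref{lem:model}(iii), $y_\eps$ and
$z_\eps$ converge smoothly to $R\kappa$ on compact subsets of $(0,\infty)$.
This gives~(iii): the convergence of $h_\eps$ is uniform by monotonicity, and
$|dh_\eps|_{g_\eps}=z_\eps\le c_3$ on the horoball.

To prove (iv) we may assume $\eps>0$, since the case $\eps=0$ follows on
taking the limit. Where $\kappa=1$ we apply case~(I) of
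Lemma~\ref{lem:criterion}. Where $h\ge c_1$ the metric converges to $g_D$ with
all its derivatives, uniformly. Since $g_D$ has negative sectional curvature
and satisfies \eqref{eq:QD}, part~(iv) holds there too.

In the remaining region $\chi=1$, and $h/\eps$ is large. Put $\sigma=\dot z/z$,
$\tau=\dot y/y$ and $\psi=y/z=b/a$. Then $\phi=a(1+\tau)$ and
\[
\begin{pmatrix}A&m\\ m&B\end{pmatrix}
=a^2\begin{pmatrix}\sigma&\psi\tau\\ \psi\tau&1-\psi^2+\tau\end{pmatrix},
\qquad
P-\frac{2m^2}{b^2}=a^2\big(\sigma+\tau+(\sigma-\tau)\tau+\dot\tau\big).
\]
Before we multiply $y$ and $z$ by $\kappa$, Lemma~\ref{lem:model} tells us that
the matrix is positive semidefinite, that the last bracket is non-negative,
that $\psi\le1$ and that $|\sigma-\tau|\le2$. Multiplication by $\kappa$ leaves
$\psi$ unchanged and adds $\sigma_0=\dot\kappa/\kappa$ to both $\sigma$ and
$\tau$. It therefore adds
\[
\sigma_0\begin{pmatrix}1&\psi\\ \psi&1\end{pmatrix}
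\qquad\text{and}\qquad(2+\sigma-\tau)\sigma_0+\dot\sigma_0
\]
to the matrix and the bracket on the right-hand sides. Both are non-negative,
because $\sigma_0\ge0$ and $\dot\sigma_0\ge0$. So case~(II) of
Lemma~\ref{lem:criterion} applies, and (iv) is proved.

Finally, let $\eps>0$. Near $t=0$ we have $f=t$ and $(\log s)'=1/f$, so $t$ is
a constant multiple of $s$. Hence $g_\eps$ extends to $Z_Q$, by
Lemma~\ref{lem:model}(i) and \eqref{eq:smooth}. Since $P\ge0$ by~(iv), we have
$f'\ge1$ everywhere, and $(\log(f/s))'=(f'-1)/f\ge0$. So on the horoball both
$h$ and $f/s$ are bounded by their values at $r=c_3^{-2}$, which do not depend
on $\eps$. The same bound for $g_0$ follows from~(iii). This proves~(v).
\end{proof}

\subsection{Gluing and coverings}\label{subsect:coverings}

We use the same functions at every cusp and extend $g_\eps$ by $g_D$ outside
the horoballs. From now on $h_\eps$ is given the constant value $c_3$ outside
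the horoballs, and the value $\eps$ where $q=0$. Put $\Pi=\Gamma/\Upsilon(k)$.

\begin{proposition}\label{prop:Z}
The group $\Upsilon(k)$ acts freely on $D$, and $Z^\circ=D/\Upsilon(k)$ is the
complement of a smooth divisor in a complex manifold $Z=(D/\Upsilon(k))'$ with
the following properties.
\begin{itemize}
\item[\rm(i)] $\Pi$ acts properly discontinuously on $Z$, and
$Z/\Pi=(D/\Gamma)'$.
\item[\rm(ii)] For $\eps>0$, $(Z,g_\eps)$ is a Hadamard manifold, that is, it
is complete and simply connected with non-positive sectional curvature.
\item[\rm(iii)] Each component of $\{h_\eps<c_3\}$ is a copy of some $Z_Q$,
with stabiliser $\Pi_Q$.
\item[\rm(iv)] $Z$ has a smooth $\Pi$-invariant K\"ahler metric.
\end{itemize}
\end{proposition}

\begin{proof}
Glue the orbifolds $[Z_Q/\Pi_Q]$, one for each conjugacy class in $\Par$, to
$[D/\Gamma]$. We get a compact complex orbifold with underlying space
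$(D/\Gamma)'$. Since $Z_Q$ is contractible, van Kampen's theorem shows that its
orbifold fundamental group is $\Pi$. A complete Riemannian orbifold of
non-positive curvature is developable, by a theorem of Gromov
\cite[Chapter~III.$\mathcal G$]{BH}. So the universal orbifold covering $Z$ is
a Hadamard manifold. The preimage of $[D/\Gamma]$ is $[D/\Upsilon(k)]$, which
therefore has no orbifold points.

A component of the preimage of $[Z_Q/\Pi_Q]$ is the quotient of $Z_Q$ by
$\Ker(\Pi_Q\to\Pi)$, and this kernel acts freely. The divisor $\{q=0\}$ is a
Euclidean space. It is totally geodesic, being the fixed locus of the isometric
action of $U_Q$. A non-trivial element of the kernel would therefore produce a
geodesic loop in $Z$, which is impossible. This proves~(iii).

For (iv), take $h^2$ in \eqref{eq:metric} to be a smooth positive function of
$s^2\in[0,1)$, with positive derivative, that agrees with $1/r$ for
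$r\le c_2^{-2}$, and put $f^2=-d(h^2)/dr$.
\end{proof}

We call $Z^+=\{h_0>c_2\}$ the \emph{thick part} of $Z$. On it $g_\eps=g_D$ and
$h_\eps=h_0$ for every $\eps$. The boundary can be recognised as follows;
derivatives are measured in any smooth $\Pi$-invariant metric.

\begin{lemma}\label{lem:boundary}
The divisor $Z\setminus Z^\circ$ is the union of the images of the non-constant
holomorphic maps $\varphi\colon\CC\to Z$ with bounded derivative.
\end{lemma}

\begin{proof}
The divisor is covered by affine lines. Conversely, suppose that
$\varphi(\CC)$ meets $Z^\circ$. Since $g_0$ is K\"ahler of non-positive
curvature, $\log|d\varphi|_{g_0}$ is subharmonic outside a discrete set. It is
bounded above by Proposition~\ref{prop:metrics}(v), so it is constant. It is
strictly subharmonic over $Z^+$, so $\varphi$ misses $Z^+$ and takes values in
one $Z_Q$. There $|q|e^{|v|^2/2}<1$. By Liouville's theorem $q\circ\varphi$ is
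a non-zero constant, and then $v\circ\varphi$ is constant too. This is a
contradiction.
\end{proof}

\section{The fundamental group and rigidity}\label{sect:pi1}

\subsection{The fundamental group}\label{subsect:pi1}

These are the two results that we are going to strengthen, stated for ball
quotients.

\begin{theorem}[{\cite[Theorem~4.3]{KS}}]\label{thm:KS}
We have $\pi_1((D/\Gamma)')=\Gamma/\Lambda\Upsilon$, where $\Lambda$ is
generated by the elements of finite order and the elements of the groups
$\Gamma_Q$ that have a positive power in $U_Q$. If $\Gamma$ is neat then
$\pi_1((D/\Gamma)')=\Gamma/\Upsilon$.
\end{theorem}

The definition of $\Lambda$ in~\cite{KS} mentions only elements of parabolic
subgroups. All elements of finite order have to be included, by~\cite{GHS}.

\begin{theorem}[\cite{HS}]\label{thm:HS}
Every non-uniform lattice in $\PU(n,1)$ has a subgroup $\Gamma$ of finite index
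for which $(D/\Gamma)'$ is a manifold with a Riemannian metric of non-positive
sectional curvature.
\end{theorem}

Here is our main theorem. We say that a map is \emph{$\pm$holomorphic} if it is
holomorphic or antiholomorphic.

\begin{theorem}\label{thm:main}
Let $\Gamma$ be a non-uniform lattice in $\PU(n,1)$, with $n\ge2$. Let $k\ge1$
be an integer with $k\,d(\Gamma)>8\pi$, for instance any $k\ge26$. Put
$\Pi=\Gamma/\Upsilon(k)$ and $Z=(D/\Upsilon(k))'$.
\begin{itemize}
\item[\rm(i)] $Z$ is diffeomorphic to $\RR^{2n}$, and $\pi_1((D/\Gamma)')$ is
the quotient of $\Pi$ by the subgroup generated by its elements of finite
order.
\item[\rm(ii)] Let $M$ be a compact connected K\"ahler manifold, with universal
covering $\widetilde M$. Every homomorphism $\rho\colon\pi_1(M)\to\Pi$
satisfies at least one of the following:
\begin{itemize}
\item[\rm(a)] the image of $\rho$ is virtually abelian;
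\item[\rm(b)] there is a holomorphic map with connected fibres from $M$ onto a
curve, such that the fundamental group of a general fibre has finite image
under $\rho$;
\item[\rm(c)] there is a $\rho$-equivariant $\pm$holomorphic map
$\widetilde M\to Z$.
\end{itemize}
\item[\rm(iii)] Suppose that $\Gamma'<\PU(n',1)$ and $k'$ satisfy the same
hypotheses, and that $\rho\colon\Pi'\to\Pi$ is an isomorphism of the
corresponding groups. Then $n'=n$ and $k'=k$, and $\rho$ is induced by an
isometry $\alpha$ of $D$ with $\alpha\Gamma'\alpha^{-1}=\Gamma$.
\end{itemize}
\end{theorem}

\begin{proof}
By Proposition~\ref{prop:Z} and the Cartan--Hadamard theorem, $Z$ is
diffeomorphic to $\RR^{2n}$. By Cartan's fixed point theorem, the elements of
$\Pi$ with a fixed point are those of finite order. Armstrong's
theorem~\cite{Armstrong} says that $\pi_1(Z/\Pi)$ is the quotient of $\Pi$ by
the subgroup they generate, and this is~(i). Such an element lifts either to an
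element of finite order in $\Gamma$ or to an element of some $\Gamma_Q$ with a
power in $U_Q$, so (i) with $k=26$ recovers Theorem~\ref{thm:KS}. Part~(ii) is
contained in Proposition~\ref{prop:harmonic} below.

For (iii), note that equivariant maps to a Hadamard manifold exist, by a
partition of unity and the centre of mass construction. Any two are
equivariantly homotopic along geodesics. Apply this to $\rho$ and $\rho^{-1}$.
Since the actions are proper and cocompact, every continuous
$\rho$-equivariant map $Z'\to Z$ is a proper homotopy equivalence. So $n'=n$,
and every such map has degree $\pm1$ and is surjective.

By Proposition~\ref{prop:harmonic}(i), applied to the K\"ahler manifold $Z'$,
one of these maps $u$ is $\pm$holomorphic. Replacing $\Gamma'$ by its complex
conjugate if necessary, we may assume that $u$ is holomorphic. Its fibres are
compact analytic sets, and they are finite because the K\"ahler form of $Z'$
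is exact. A finite holomorphic map of degree one between manifolds is
biholomorphic.

By cocompactness $u$ is bi-Lipschitz. So by Lemma~\ref{lem:boundary} it
restricts to an isomorphism $D/\Upsilon'(k')\to D/\Upsilon(k)$, which lifts to
an automorphism $\alpha$ of $D$. The lattice $\Gamma$ is the group of all lifts
to $D$ of elements of $\Pi$, and likewise for $\Gamma'$. Hence
$\alpha\Gamma'\alpha^{-1}=\Gamma$, and $\alpha$ induces $\rho$. Lastly, $k$ is
the order of the image of $\Upsilon_Q$ in $\Pi$, by
Proposition~\ref{prop:Z}(iii), so $k'=k$.
\end{proof}

Let $W$ be a connected K\"ahler manifold on which a group $\Delta$ acts
properly discontinuously and cocompactly by holomorphic isometries. We shall
use the following known results.

\begin{itemize}
\item[(H1)] If $u$ is an equivariant harmonic map from $W$ to a Riemannian
manifold and $(E_j)$ is a unitary frame of $T^{1,0}W$, then
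\[
\int_{W/\Delta}\ \sum_{j,l}\cQ\big(du(E_j)\wedge du(E_l)\big)\le0 .
\]
This is the formula of Siu and Sampson: see \cite{Sampson86} or
\cite[Chapter~6]{ABCKT}. It comes from integrating a pointwise identity, so the
action of $\Delta$ need not be free.
\item[(H2)] A harmonic map between connected K\"ahler manifolds that is
$\pm$holomorphic on a non-empty open set is $\pm$holomorphic~\cite{Siu}.
\item[(H3)] A harmonic map of rank at most one on a connected manifold has its
image in a geodesic~\cite{Sampson78}.
\item[(F1)] A connected covering of a compact K\"ahler manifold that has at
least three ends admits a proper holomorphic map onto a Riemann
surface~\cite{NR}.
\item[(F2)] Let $M$ be compact K\"ahler and let $\rho$ be a homomorphism
defined on $\pi_1(M)$. Call an irreducible compact analytic subset
\emph{small} if the fundamental group of its normalisation has finite image
under $\rho$. There is an almost holomorphic fibration of $M$ whose general
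fibre is small, such that every small subset through a very general point lies
in a fibre~\cite{Campana}.
\end{itemize}

If the small hypersurfaces cover a set that is not of measure zero, then the
base in (F2) is a point or a curve. An almost holomorphic map to a curve is
holomorphic. So in that case (a) or (b) of Theorem~\ref{thm:main} holds.

\begin{proposition}\label{prop:harmonic}
Let $\rho\colon\Delta\to\Pi$ be a homomorphism for which there is no
$\rho$-equivariant $\pm$holomorphic map $W\to Z$.
\begin{itemize}
\item[\rm(i)] Some continuous $\rho$-equivariant map $W\to Z$ is not
surjective.
\item[\rm(ii)] If $W=\widetilde M$ and $\Delta=\pi_1(M)$ for a compact manifold
$M$, then {\rm(a)} or {\rm(b)} of Theorem~\ref{thm:main} holds.
\end{itemize}
\end{proposition}

\begin{proof}
\emph{Harmonic maps.} Fix a smooth equivariant map $W\to Z$. For each $\eps>0$
the heat flow of Eells and Sampson~\cite{ES}, started at this map, yields an
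equivariant harmonic map $u_\eps\colon W\to(Z,g_\eps)$ of no greater energy. No
condition on $\rho$ is needed, because $Z/\Pi$ is compact. Indeed, a sequence
of maps in the flow converges after composition with suitable
$\gamma_i\in\Pi$. As $\Delta$ is finitely generated, the homomorphisms
$\gamma_i\rho\gamma_i^{-1}$ range over a finite set. We may assume that they
are all equal, and compose the limit with $\gamma_1^{-1}$.

By Proposition~\ref{prop:metrics}(v) the energies of the $u_\eps$ are bounded.
Since $g_\eps$ has non-positive curvature, the Bochner formula and the mean
value inequality bound $|du_\eps|^2$ by a multiple of the energy that depends
only on $W$ and $\Delta$. Thus $|du_\eps|_{g_\eps}\le C$, with $C$ independent
of $\eps$.

\smallskip
\emph{The limit.} The functions $h_\eps\circ u_\eps$ are $\Delta$-invariant
and uniformly Lipschitz. Along a sequence $\eps\to0$ they converge uniformly to
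a function $\eta$, and then so do the functions $h_0\circ u_\eps$.

Let $\Omega$ be a component of $\{\eta>0\}$. Each compact subset of $\Omega$ is
eventually mapped into a fixed set $\{h_0\ge c\}$ with $c>0$. This set is
compact modulo $\Pi$, and on it $g_\eps\to g_0$ smoothly. Choose
$\gamma_\eps\in\Pi$ so that $\gamma_\eps u_\eps$ sends a base point of $\Omega$
into a fixed compact subset of $Z^\circ$. By the gradient bound and elliptic
regularity, a subsequence of $\gamma_\eps u_\eps$ converges smoothly on compact
subsets of $\Omega$. A diagonal argument over the components gives a harmonic
map
\[
u\colon\{\eta>0\}\longrightarrow(Z^\circ,g_0),\qquad h_0\circ u=\eta .
\]
The induced map to $Z/\Pi$ is $\Delta$-invariant. If $\delta\in\Delta$
preserves $\Omega$, then $\gamma_\eps\rho(\delta)\gamma_\eps^{-1}$ ranges over a
finite set, by proper discontinuity. Consequently:
\begin{itemize}
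\item[$(*)$] if $\Delta_1<\Delta$ is finitely generated and preserves $\Omega$,
then $u|_\Omega$ is equivariant for a conjugate of $\rho|_{\Delta_1}$.
\end{itemize}

The integrand in (H1) for $u_\eps$ is at least $-C'\delta_\eps$ everywhere, by
Proposition~\ref{prop:metrics}(iv) and the gradient bound. On
$W^+=\{\eta>c_2\}$ it converges to the integrand for $u$, which is non-negative
by \eqref{eq:QD}. So the latter vanishes on $W^+$.

At a point of $W^+$ put $V=du(T^{1,0}W)$. By \eqref{eq:QD}, all $X,Y\in V$
satisfy $(X\wedge Y)^{1,1}=0$, that is,
\[
X^{1,0}\otimes Y^{0,1}=Y^{1,0}\otimes X^{0,1}.
\]
If both components of some $X\in V$ are non-zero, this forces $V=\CC X$. Hence
\begin{equation}\label{eq:V}
\dim V\le1\qquad\text{or}\qquad V\subset T^{1,0}Z\qquad\text{or}\qquad
V\subset T^{0,1}Z .
\end{equation}
The real rank of $du$ is $\dim(V+\overline V)$.

\smallskip
\emph{The rank is at most two on $W^+$.} Suppose not. On a connected open
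subset of $W^+$ where the rank is at least $3$, the map $u$ is
$\pm$holomorphic by \eqref{eq:V}. By (H2) it is $\pm$holomorphic on the whole
component $\Omega$ containing that set. Conjugating the complex structure of
$W$ if necessary, we assume that it is holomorphic.

Let $O$ be a ball about a point of $\partial\Omega$, small enough that
$\eta<c_3$ on $O$. Fix coordinates $(q,v)$ on each component of $\{h_0<c_3\}$.
Put $\varphi=q\circ u$ on $O\cap\Omega$ and $\varphi=0$ on $O\setminus\Omega$.
This function is continuous, because $\eta=0$ on $\partial\Omega$ and
$|q|\le s\to0$ as $h_0\to0$. It is holomorphic where it is non-zero, so it is
holomorphic by Rad\'o's theorem. Therefore $O\setminus\Omega$ is a
hypersurface, and $O\cap\Omega$ is connected and dense in $O$.

In particular $u(O\cap\Omega)$ lies in a single $Z_Q$, where
$|q|e^{|v|^2/2}<1$. So $\varphi\cdot(v_j\circ u)^N$ is bounded, and extends
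holomorphically to $O$, for every $N\ge1$. It follows that $v_j\circ u$ is
meromorphic on $O$ and has no poles. Thus $u|_\Omega$ extends to a holomorphic
map $O\to Z_Q$.

This shows that $\overline\Omega$ is open, so it is $W$, and that $u|_\Omega$
extends to a holomorphic map $W\to Z$. Being dense, $\Omega$ is
$\Delta$-invariant. By $(*)$, a translate of this map is $\rho$-equivariant,
contrary to the hypothesis.

\smallskip
\emph{Proof of {\rm(i)}.} The set $\Pi\,u(W^+)$ now has measure zero, so it
misses some $p\in Z^+$. If every $u_\eps$ were surjective, there would be
points $x_\eps$ in a fixed compact set with $u_\eps(x_\eps)\in\Pi p$. A limit
point $x$ would satisfy $\eta(x)=h_0(p)>c_2$ and $u(x)\in\Pi p$, which is
impossible.

\smallskip
\emph{Proof of {\rm(ii)} if the rank is two somewhere on $W^+$.} At a point of
rank two, \eqref{eq:V} gives $\dim V=1$, so $\Ker du$ is a complex hyperplane.
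Let $S\subset Z^+$ be the union of the $\Pi$-orbits of the values of $u$ at
points of $W^+$ of rank at most one. It has two-dimensional Hausdorff measure
zero, by Sard's theorem in the form \cite[3.4.3]{Federer}. Near a point of rank
two, $u$ is a submersion onto a surface. So the points $x\in W^+$ with
$u(x)\notin S$ form a set of positive measure.

For such an $x$, the set $u^{-1}(\Pi\,u(x))$ is a smooth $\Delta$-invariant
complex hypersurface. It is closed in $W$, because $\eta$ is a positive
constant on it. Its image in $M$ is therefore compact. Each of its components
has finitely generated stabiliser and is mapped by $u$ to a point, so by $(*)$
the stabiliser has finite image under $\rho$. Hence small hypersurfaces cover a
set of positive measure in $M$, and (F2) applies.

\smallskip
\emph{Proof of {\rm(ii)} if the rank is at most one on $W^+$.} This includes
the case $W^+=\emptyset$. The function $\eta$ is smooth where $c_2<\eta<c_3$;
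let $c$ be a regular value in this range. Let $\mathcal T$ be the graph whose
vertices are the components of $\{\eta\le c\}$ and of $\{\eta\ge c\}$, and
whose edges are the components of $\{\eta=c\}$. It is a tree, because $W$ is
simply connected. The group $\Delta$ acts on it without inversions, with finite
quotient and finitely generated stabilisers.

The map $u$ is constant on each component of $\{\eta=c\}$, since
$\Ker du=\Ker d\eta$ there. By $(*)$, the edge stabilisers have finite image
under $\rho$. A component of $\{\eta\le c\}$ is mapped by $u_\eps$, for small
$\eps$, into a single $Z_Q$, so the image of its stabiliser lies in $\Pi_Q$. On
$W^+$ the map $u$ is harmonic for any of the metrics $g_\eps$. By (H3) and
$(*)$, the image of the stabiliser of a component of $\{\eta\ge c\}$ preserves a
point or a geodesic line in $(Z,g_\eps)$, so it is virtually cyclic. Thus all
vertex stabilisers have virtually abelian image.

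Let $N$ be the normal subgroup of $\Delta$ generated by the elements of
$\Ker\rho$ that fix a vertex. Then $\mathcal T/N$ is a tree, on which $\Delta/N$
acts with finite edge stabilisers and virtually abelian vertex stabilisers. If
$\Delta/N$ fixes a vertex then (a) holds. Otherwise $\Delta/N$ splits
non-trivially over a finite group, so it has two or infinitely many ends. If it
has two ends then it is virtually cyclic, and (a) holds again. If it has
infinitely many, then (F1) gives a proper holomorphic map from $W/N$ to a
Riemann surface. The components of its smooth fibres project to small
hypersurfaces that cover almost all of $M$, and (F2) applies.
\end{proof}

\subsection{Smooth compactifications}\label{subsect:neat}

For neat lattices and $k=1$, the group $\Pi$ is the fundamental group itself.

\begin{corollary}\label{cor:neat}
Let $\Gamma<\PU(n,1)$ be a neat non-uniform lattice, with $n\ge2$ and
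$d(\Gamma)>8\pi$, and put $X=(D/\Gamma)'$.
\begin{itemize}
\item[\rm(i)] $\pi_1(X)=\Gamma/\Upsilon$, and $\pi_j(X)=0$ for all $j\ge2$.
\item[\rm(ii)] If $M$ is a compact K\"ahler manifold, every isomorphism
$\pi_1(M)\to\Gamma/\Upsilon$ is induced by a $\pm$holomorphic map $M\to X$. If
$M$ is aspherical, this map is a $\pm$holomorphic diffeomorphism.
\item[\rm(iii)] Let $\Gamma'<\PU(n',1)$ be a neat non-uniform lattice whose
toroidal compactification $X'$ is aspherical, as it is when $n'\ge2$ and
$d(\Gamma')>8\pi$. If $\pi_1(X')\cong\pi_1(X)$, then $n'=n$ and $\Gamma'$ is
conjugate to $\Gamma$ by an isometry of $D$.
\end{itemize}
\end{corollary}

\begin{proof}
The group $\Pi=\Gamma/\Upsilon$ acts freely on $Z$, because $\Gamma$ is
torsion-free and $\Pi_Q$ acts faithfully on $\{q=0\}$ by translations. This
gives~(i), and shows that $\Pi$ is torsion-free with
$H^{2n}(\Pi,\RR)\ne0$.

For (ii) we must exclude (a) and (b) of Theorem~\ref{thm:main}. If $\Pi$ were
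virtually abelian, it would contain $\ZZ^{2n}$. Then $(Z,g_\eps)$ would be flat,
by the flat torus theorem \cite[II.7.1]{BH}, and it is not. In case~(b) the
fibre would have trivial image in $\pi_1(M)$. Then $\Pi$ would be the orbifold
fundamental group of a curve, which has no real cohomology in degree $2n$. So
(c) holds. If $M$ is aspherical then the map $M\to X$ is a homotopy
equivalence. It contracts no subvariety of positive dimension, since $M$ is
K\"ahler, and it has degree $\pm1$. So it is a diffeomorphism.

In (iii) we may use (ii) to identify $X'$, or its complex conjugate, with $X$.
The boundary components of $X'$ are abelian varieties of codimension one, so
they are boundary components of $X$ by Lemma~\ref{lem:boundary}. Any further
boundary component of $X$ would be an abelian variety in $D/\Gamma'$, which
Liouville's theorem forbids. So $D/\Gamma'$ is identified with $D/\Gamma$, and
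we lift this identification to $D$.
\end{proof}

\subsection{The hypotheses}\label{subsect:examples}

The condition on the depth cannot be dropped. Hirzebruch~\cite{Hirzebruch}
found a ball quotient whose smooth toroidal compactification is an abelian
surface blown up at a point. Its unramified coverings come from lattices of
arbitrarily large covolume, all with $\Gamma/\Upsilon\cong\ZZ^4$. In every
dimension $n\ge2$, Memariansorkhabi and Yeung~\cite{MY} give neat principal
congruence subgroups of level $3$ whose compactifications contain rational
curves, and so are not aspherical. These have depth at least $3$. We do not
know the least constant that can replace $8\pi$.

The restriction to balls is also necessary. If $D$ is irreducible of rank at
least two then $\Gamma/\Upsilon$ is finite, by the normal subgroup theorem of
Margulis~\cite{Margulis}. A variant of the examples in~\cite{Sankaran} shows
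that each finite group $F$ then arises from infinitely many lattices. Embed $F$
in $\Sp_{2g}(\ZZ)$ by permutation matrices, with $g\ge2$. Choose a prime $p$ not
dividing $|F|$ and an integer $l\ge3$ prime to $p$. Let $\Gamma$ consist of the
elements of the principal congruence subgroup $\Gamma(l)$ whose reduction
mod~$p$ lies in $F$. This group is neat, and its unipotent elements lie in
$\Gamma(pl)$. By Mennicke's theorem~\cite{Mennicke}, $\Gamma(pl)$ is generated
by transvections. Hence $\Upsilon=\Gamma(pl)$, and the fundamental group is
$\Gamma/\Upsilon\cong F$ for every choice of $p$ and~$l$.

\end{document}
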